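\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\En}{\mathrm{En}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
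\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Polarized Enriques surfaces of type $D$]{The rationality of sixteen moduli spaces of polarized Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the rationality of sixteen moduli spaces of numerically polarized complex Enriques surfaces. In each case the roots orthogonal to the polarization have a component of type $D$. For type $D_4$ we identify the moduli space with a space of five points on a quadric surface.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we prove the rationality of the moduli spaces of Enriques surfaces for sixteen types of numerical polarizations. The moduli space $\calM_{\En}$ of unpolarized Enriques surfaces is rational by a theorem of Kond\=o \cite{Kon}. Dolgachev and Kond\=o \cite{DK} proved the same for the divisors which parametrize nodal Enriques surfaces and Coble surfaces. A vector $h$ of positive norm in the Enriques lattice $\bbE$ defines a moduli space $\calM_h$ of numerically polarized Enriques surfaces, which is generically finite over $\calM_{\En}$. Gritsenko and Hulek \cite{GH} showed that only finitely many covers occur in this way, and there are 87 classes of the corresponding arithmetic groups \cite{DH}. The degree of the cover is governed by the lattice $R(h)$ spanned by the roots orthogonal to $h$. Our result is the following.

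\begin{theorem}\label{main}
Suppose that $R(h)=D_k\oplus R'$ with $4\le k\le 8$. If $k=5$, suppose in addition that $R'$ does not contain $A_2$. Then $\calM_h$ is a rational variety.
\end{theorem}

The sixteen cases are listed below. Each of them occurs for infinitely many primitive vectors $h$.
\[
\begin{array}{c|l}
k & R'\\ \hline
4 & 0,\ A_1,\ A_1^{\oplus 2},\ A_2,\ A_2\oplus A_1,\ A_3,\ A_4\\
5 & 0,\ A_1,\ A_1^{\oplus 2}\\
6 & 0,\ A_1,\ A_2\\
7 & 0,\ A_1\\
8 & 0
\end{array}
\]
For $R(h)=D_4$, the degree of $\calM_h$ over $\calM_{\En}$ is $2^{15}\cdot 3^4\cdot 5^2\cdot 7\cdot 17\cdot 31$.

As in \cite{Kon} and \cite{DK}, we replace the Enriques surface by a simpler object with the same moduli. There the replacement comes from a comparison of period lattices, whereas ours is geometric. By Cossec \cite{Cos} and Verra \cite{Ve}, the K3-cover of a general Enriques surface is defined by two nets of conics. A polarization with a component $D_k$ marks $9-k$ singular members of the two nets. The main step is to show that a net of conics with five marked singular members amounts to two points on a quartic del Pezzo surface. Thus, for $k=4$, an Enriques surface gives four points in $\bbP^4$. Transposing their matrix of coordinates, we obtain five points on a fixed quadric in $\bbP^3$, subject to no further condition (Theorem \ref{five}).

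Rationality was known for a few polarizations of small degree: for the degree 4 polarization by Casnati \cite{Cas}, and for the Enriques sextics and the Horikawa model (see \cite{Dol} and \cite{DK}, \S 7). Ciliberto, Dedieu, Galati and Knutsen \cite{CDGK} proved that many other moduli spaces of polarized Enriques surfaces are unirational or uniruled. Our use of a pencil of quadrics in Section \ref{sec4} is modelled on the work of Desale and Ramanan \cite{DR}. The relation between ruled surfaces with five marked points and quartic del Pezzo surfaces is classical (see \cite{Casa} for a generalization).

Our method does not treat all polarizations. In particular, it does not decide the rationality for the Fano polarization of degree 10. Nor does it apply to plane sextics, which are left open in the work of Ma \cite{Ma} on K3 surfaces with an involution.

\section{Preliminaries}\label{sec2}

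We work over $\bbC$, and root lattices are negative definite. Let $h_0,e_1,\ldots,e_9$ be orthogonal vectors with $h_0^2=4$ and $e_i^2=-1$. The Enriques lattice $\bbE$, the even unimodular lattice of signature $(1,9)$, has the root basis
\[
\alpha_0=\tfrac14h_0+\tfrac12\sum e_i,\qquad \alpha_i=e_{i+1}-e_i\ \ (1\le i\le 8),\qquad \alpha_9=-e_8-e_9 .
\]
Its orthogonal group is the product of $\{\pm1\}$ and the Weyl group \cite{CD}. Hence we may assume that $h\cdot\alpha_i\ge0$ for all $i$. The stabilizer $W_h$ of $h$ is then generated by the reflections in those $\alpha_i$ which are orthogonal to $h$. We have $h_0^\perp=D_9$. No isotropic vector $f\in\bbE$ has $f\cdot h_0=1$, and those with $f\cdot h_0=2$ are
\[
f_i=\tfrac12h_0+e_i,\qquad h_0-f_i\qquad (1\le i\le 9).
\]

We write $X\sim Y$ for birational varieties. We denote by $Z/G$ a model of the field of invariants of $G$ on $Z$, and by $\bbP(V)$ the space of lines in $V$. We use three standard facts.
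\begin{itemize}
\item (No-name lemma, \cite{CTS}.) If $G$ acts generically freely on $Z$, then a $G$-linearized vector bundle on $Z$ has a basis of invariant rational sections. So its quotient by $G$, and the quotients of its Grassmann bundles, are birational to products of $Z/G$ with projective spaces.
\item (Mattuck \cite{Mat}.) The symmetric powers of a rational variety over a field $K$ are rational over $K$.
\item (Castelnuovo.) The quotient of a complex rational surface by a finite group is rational.
\end{itemize}

Put $Q=\bbP^1\times\bbP^1$ and $G=\Aut(Q)=(\SO(3)\times\SO(3))\rtimes\bbZ/2\bbZ$. Let $V,V'$ be the 3-dimensional representations of the two factors $\SO(3)$. Then $G$ acts faithfully on
\[
P=\bbP(V)\times\bbP(V').
\]

\begin{lemma}\label{twist}
Let a subgroup $H\subset G$ act generically freely on a variety $Z$, and put $K=\bbC(Z/H)$.
\begin{enumerate}
\item $(Z\times P)/H\sim Z/H\times\bbP^4$.
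\item The generic fibre $Q_K$ of $(Z\times Q)/H\to Z/H$ is rational over $K$ if it has a point of odd degree.
\end{enumerate}
\end{lemma}

\begin{proof}
The action on the two rulings of $Q$ defines a quadratic \'etale $K$-algebra $L$. In (1) the generic fibre is the Weil restriction $R_{L/K}\bbP^2$, because $V$ is a linear representation. In (2) it is $R_{L/K}C$ for a conic $C$ over $L$. A conic with a point of odd degree is a projective line.
\end{proof}

\begin{lemma}\label{SB}
A Severi--Brauer threefold with the same Brauer class as a conic $C$ is birational to $C\times\bbP^2$.
\end{lemma}

\begin{proof}
It is the join of two disjoint twisted lines isomorphic to $C$. Hence it is birational to $C\times C\times\bbP^1$, and $C\times C\sim C\times\bbP^1$.
\end{proof}

\section{The moduli spaces of polarized Enriques surfaces}\label{sec3}

The space $\calM_h$ parametrizes pairs consisting of an Enriques surface $Y$ and an ample class in $\Num(Y)$ which is the image of $h$ under an isometry $\bbE\to\Num(Y)$. It is irreducible of dimension 10. Its birational type depends only on the conjugacy class of $W_h$ (see \cite{GH}).

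Let $h$ be as in Theorem \ref{main}, and put $j=9-k$. We may assume that $D_k$ is spanned by $\alpha_{j+1},\ldots,\alpha_9$. Indeed, the only other subdiagram of type $D$ is the diagram $D_5$ formed by $\alpha_0,\alpha_6,\ldots,\alpha_9$. In this case we first conjugate $R'$ into $\langle\alpha_1,\alpha_3\rangle$ by the Weyl group of $\langle\alpha_1,\ldots,\alpha_4\rangle$. Then we apply the longest element of the Weyl group of $E_6=\langle\alpha_0,\alpha_5,\ldots,\alpha_9\rangle$, which exchanges the two lattices $D_5$. Thus
\[
h=ah_0+n_1f_1+\cdots+n_jf_j,\qquad a>0,\quad n_1\ge\cdots\ge n_j>0,
\]
and $W_h=W(D_k)\times\frakS$. Here $\frakS\subset\frakS_j$ is the group of permutations preserving the $n_i$. So a general point of $\calM_h$ is the same as an Enriques surface with classes $h_0,f_1,\ldots,f_j$, the $f_i$ being ordered up to $\frakS$.

Let $U,U'$ be vector spaces of dimension 3. A 3-dimensional subspace $N\subset S^2U\oplus S^2U'$ defines the subscheme
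\[
X_N=\{(x:y)\in\bbP^5\ :\ q(x)=q'(y)\ \text{ for all } (q,q')\in N\},
\]
with the involution $(x:y)\mapsto(x:-y)$. A general $N$ is the graph of an isomorphism between two nets of conics. Let $C,C'\subset\bbP(N)$ be their discriminant cubics. Suppose that $q=uv$ and $q'=u'v'$ have rank 2. The two rulings of the quadric $uv=u'v'$ correspond to the two \emph{matchings} of the factors of $q$ with those of $q'$. The matching $u\leftrightarrow u'$, $v\leftrightarrow v'$ gives the ruling which contains $\{u=u'=0\}$ and $\{v=v'=0\}$.

A \emph{marked net} is a subspace $N$ with $j$ such points $p_i=[q_i,q_i']$ and a matching at each of them. We take marked nets up to $\GL(U)\times\GL(U')$, the exchange of $U$ and $U'$, and the group $\frakS$.

\begin{proposition}\label{nets}
A general point of $\calM_h$ determines a marked net and is determined by it. The subspace $N$ is general, and $(C,C',p_1,\ldots,p_j)$ is a general pair of plane cubics with $j$ common points.
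\end{proposition}

\begin{proof}
This is the model of \cite{Cos}, \cite{Ve}, and we recall the argument. Let $\pi:X\to Y$ be the K3-cover of an Enriques surface with $\Pic(X)=\bbE(2)$. Then $X$ has no smooth rational curves and no elliptic curves of degree less than 4 with respect to $\pi^*h_0$. By \cite{SD}, the class $\pi^*h_0$ embeds $X$ in $\bbP^5$ as an intersection of three quadrics.

We have $H^0(\pi^*h_0)=U\oplus U'$, where $U,U'$ are the spaces of sections of the two line bundles on $Y$ of class $h_0$. Both eigenspaces of the covering involution on $H^0(2\pi^*h_0)$ have dimension 9. By projective normality, $U\otimes U'$ maps isomorphically onto one of them. Hence $X=X_N$ for some $N$. These properties persist on an open subset of the moduli space.

The subspace $N$ determines $(Y,h_0)$, and its stabilizer in $(\GL(U)\times\GL(U'))/\bbC^*$ is finite. So the subspaces obtained form a family of dimension $10+17=27$, which is dense in the Grassmannian. A general plane cubic is the discriminant of a net of conics, so $(C,C')$ is a general pair of cubics.

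Let $s,s'$ and $t,t'$ be eigenbases of $H^0(\pi^*f_i)$ and $H^0(\pi^*(h_0-f_i))$. The relation $(st)(s't')=(st')(s't)$ is a quadric of rank 4 in $N$, whose rulings cut out these two elliptic pencils. For $i=1,\ldots,9$ we get nine different points of $C\cap C'$, hence all of them. Therefore the choice of $f_1,\ldots,f_j$ is the choice of $j$ of these points with matchings. Finally, the variety of pairs of cubics with $j\le5$ common points, no three of them collinear, is irreducible. This gives the last assertion.
\end{proof}

We apply the proposition in the following way. Let a group $H$ act on an irreducible variety $Z$ of dimension $10+\dim H$. Suppose that an algebraic construction assigns to a general marked net an $H$-orbit in $Z$ with finite stabilizers, and that the orbit determines the marked net. Then these orbits are dense in $Z$, and
\begin{equation}\label{principle}
\calM_h\sim Z/H .
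\end{equation}

\section{Nets of conics and quartic del Pezzo surfaces}\label{sec4}

In this section we consider a single general net of conics in $S^2U$, with five general singular members $q_i=u_iv_i$ whose factors are ordered. Such data depend on $1+5=6$ moduli. Put
\[
B=\bbP\bigl(\{c\in\bbC^5:\textstyle\sum c_iq_i=0\}\bigr)\cong\bbP^1 .
\]
We regard $c_i$ as a section of $\calO(1)$ on $B$ and denote its zero by $b_i$. The five points $b_i$ are distinct. They form the set associated, in the sense of Coble, with the five points $[q_i]$ of the plane.

By a \emph{marked conic bundle} we mean a smooth surface fibred in conics over $B$, with singular fibres exactly over the $b_i$, and with a chosen component in each singular fibre. Contracting the chosen components, we get a ruled surface $\bbF_n$ with a point over each $b_i$. We call the marked conic bundle even or odd according to the parity of $n$.

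\begin{proposition}\label{split}
The data $(u_i,v_i)_{1\le i\le5}$ determine two marked conic bundles over $B$, one even and one odd, with the following properties.
\begin{enumerate}
\item Exchanging $u_i$ and $v_i$ preserves the two conic bundles, and switches the chosen component over $b_i$ in both of them.
\item The two marked conic bundles determine the ten lines $u_i=0$, $v_i=0$ up to a projective transformation.
\item The two marked conic bundles are general. In particular, both are smooth cubic surfaces.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\calW=\bigoplus_{i=1}^5(\calO(1)\oplus\calO)$, with coordinates $(s_i,t_i)$ and the nondegenerate $\calO(1)$-valued quadratic form $\sum s_it_i$. It contains the subsheaf $\calW_0=\bigoplus(c_i\calO\oplus\calO)\cong\calO^{\oplus10}$. Embed $\Pi=U^*\otimes\calO$ in $\calW_0$ by
\[
p\mapsto\bigl(c_iu_i(p),v_i(p)\bigr)_{1\le i\le 5}.
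\]
It is isotropic, because $\sum c_iu_iv_i=0$. No four of the conics have a common singular point. Hence $\Pi$ is a subbundle of $\calW$, and the pairing $\calW_0\to\Pi^*(1)=U\otimes\calO(1)$ is surjective.

The bundle $\calE=\Pi^\perp/\Pi$, formed in $\calW$, has rank 4. It carries a nondegenerate $\calO(1)$-valued quadratic form, so it has degree 2. It defines a smooth family of quadric surfaces over $B\cong\bbP^1$. Such a family is a fibre product $\bbP(\calF)\times_B\bbP(\calF')$ of two ruled surfaces, and we may assume that $\calE=\calF\otimes\calF'$. Then $\deg\calF+\deg\calF'=1$, so the two ruled surfaces have opposite parities.

Let $\epsilon_i$ be the vector of the fibre of $\calW$ at $b_i$ with $t_i=1$ and all other coordinates zero. It is isotropic and orthogonal to $\Pi$, and it does not lie in $\Pi$. So it gives a point of the quadric over $b_i$, that is, a point on each ruled surface. Blowing up these points, we obtain the two marked conic bundles.

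(1) Let $\calE_0\subset\calE$ be the sheaf of sections orthogonal to $\epsilon_i$ at $b_i$ for every $i$. Then $\calE_0=(\Pi^\perp\cap\calW_0)/\Pi$, which does not depend on the order of the factors. Let $z$ be a parameter at $b_i$. Choose local bases $\xi_1,\xi_2$ of $\calF$ and $\xi_1',\xi_2'$ of $\calF'$ such that $\epsilon_i=\xi_{11}$, where $\xi_{mn}=\xi_m\otimes\xi_n'$. Locally,
\[
\calE_0=\langle\xi_{11},\xi_{12},\xi_{21},z\xi_{22}\rangle .
\]
This lattice is contained in exactly two self-dual lattices. One is $\calE$, and the other is
\[
\langle z^{-1}\xi_{11},\xi_{12},\xi_{21},z\xi_{22}\rangle
=z^{-1}\langle\xi_1,z\xi_2\rangle\otimes\langle\xi_1',z\xi_2'\rangle .
\]
Exchanging $u_i$ and $v_i$ replaces the first by the second, in which the distinguished vector is $z\xi_{22}$. On each ruled surface this is the elementary transformation at the marked point, and the new marked point is the image of the old fibre. This proves (1).

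(2) The marked conic bundles determine $\calE_0\subset\calE$. Since $\calW_0/\Pi$ is a trivial bundle, the exact sequence
\[
0\to\calE_0\to\calW_0/\Pi\to U\otimes\calO(1)\to0
\]
gives $H^1(\calE_0(-1))=U$. We have $\calE/\calE_0=\calW/\calW_0=\bigoplus\bbC_{b_i}$. Consider the connecting map
\[
\textstyle\bigoplus\bbC_{b_i}\to H^1(\calE_0(-1))=U .
\]
A generator of $\bbC_{b_i}$ lifts to the global section of $\calW(-1)$ with $s_i=1$ and all other coordinates zero. The pairing of this section with $\Pi$ is $v_i$. So the image of $\bbC_{b_i}$ is $\bbC v_i$. By (1), the other self-dual lattice at $b_i$ gives $\bbC u_i$ in the same way.

(3) The points $b_i$ have 2 moduli. By (2), for fixed general $b_i$ the pairs of marked conic bundles have 4 moduli. Sets of five points on given fibres of $\bbF_n$ have 2 moduli for $n=0,1$, and at most 1 for $n\ge2$. So we obtain a general pair of such sets, on $\bbF_0$ and $\bbF_1$.
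\end{proof}

Choose an affine coordinate on $B$, and consider the quartic del Pezzo surface
\begin{equation}\label{dP}
S:\quad\sum_{i=1}^5x_i^2=\sum_{i=1}^5b_ix_i^2=0 .
\end{equation}
Its pencil of quadrics is identified with $B$, and the five cones of the pencil lie over the $b_i$. Throughout, the cones are ordered, and isomorphisms preserve their order. The automorphisms of $S$ are then the 16 sign changes.

Let $\rho$ denote a choice of a ruling on each cone, and let $-\rho$ be the opposite choice on all five cones. Changing the sign of $x_i$ preserves the rulings of the $i$-th cone and exchanges the rulings of each of the other four. So the automorphisms have two free orbits on the 32 choices. The choices $\rho$ and $-\rho$ lie in different orbits.

For a general point $x\in S$, the tangent hyperplanes at $x$ to the quadrics of the pencil define a conic bundle over $B$ on the blow-up of $x$. The tangent hyperplane to a cone cuts out one plane from each ruling. Hence the singular fibres lie over the $b_i$, and $\rho$ chooses a component in each of them. Conversely, a conic bundle on a cubic surface is cut out by the planes through a line, and contracting this line gives back $(S,x)$. Thus general marked conic bundles correspond bijectively to isomorphism classes of general triples $(S,\rho,x)$. The two parities correspond to the two orbits of $\rho$.

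We may therefore write the two marked conic bundles of Proposition \ref{split} as $(S,\rho,x)$ and $(S,-\rho,y)$. We have proved the following.

\begin{proposition}\label{twopoints}
The data $(u_i,v_i)_{1\le i\le5}$ determine, and are determined by, a quadruple $(S,\rho,x,y)$ up to isomorphism and the relation
\begin{equation}\label{rel}
(S,\rho,x,y)\equiv(S,-\rho,y,x).
\end{equation}
Exchanging $u_i$ and $v_i$ changes $\rho$ on the $i$-th cone and fixes $x$ and $y$.
\end{proposition}

\section{Birational models of the moduli spaces}\label{sec5}

First let $k=4$. We identify $Q$ with the quadric in $\bbP^3$ on which the sum of the squares of the coordinates vanishes. Let $\Gamma\subset\Aut(Q)$ be the group of order 32 generated by the sign changes and by the permutations $(12)(34)$ and $(13)(24)$ of the coordinates.

\begin{theorem}\label{five}
If $k=4$, then $\calM_h\sim Q^5/(\Gamma\times\frakS)$, where $\Gamma$ acts diagonally and $\frakS$ permutes the factors.
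\end{theorem}

\begin{proof}
Take a general marked net. Order the factors of each $q_i$, and use the matching to order the factors of $q_i'$. The $q_i$ and the $q_i'$ satisfy the same linear relations, so the two nets of conics give the same surface $S$. By \eqref{rel} and an automorphism of $S$, we can write their quadruples with the same $\rho$, as
\[
(S,\rho,x,y),\qquad(S,\rho,z,w).
\]
This expression is unique up to isomorphism and the simultaneous application of \eqref{rel}. By Proposition \ref{twopoints}, another ordering of the factors changes only $\rho$. Exchanging $U$ and $U'$ exchanges $(x,y)$ and $(z,w)$. So the marked net gives $(S;x,y,z,w)$, up to the Klein four-group acting on the points and the group $\frakS$ acting on the cones.

These data determine the marked net. Indeed, after any choice of $\rho$, Proposition \ref{twopoints} recovers the two nets of conics with their marked members and the matchings. The isomorphism between the nets is determined up to a scalar by the five points, and the scalar is absorbed by $\GL(U')$.

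Now form the $4\times5$ matrix with rows $x,y,z,w$ in the coordinates \eqref{dP}. It is well defined up to scaling the rows and the columns. Let $M$ be the matrix of the squares of its entries. The rows of $M$ satisfy the two linear equations given by \eqref{dP}.

The data $(S;x,y,z,w)$ have 10 moduli, so by \eqref{principle} the four points are general. Hence $M$ has rank 3, and its kernel recovers the pencil \eqref{dP}. Moreover, the unique linear relation among the rows of $M$ has nonzero coefficients. Scale $x,y,z,w$ so that this relation becomes
\[
x_i^2+y_i^2+z_i^2+w_i^2=0\qquad(1\le i\le5).
\]
This scaling is unique up to signs and a common factor. The five columns are now points of $Q$, well defined up to $\Gamma\times\frakS$, and they determine the marked net. Since $\dim Q^5=10$, the assertion follows from \eqref{principle}.
\end{proof}

Next let $k=5$. After renumbering, $\frakS=\frakS'\times\frakS''$ with $\frakS'\subset\langle(12)\rangle$ and $\frakS''\subset\langle(34)\rangle$. Let $T$ be the variety of pairs of points
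\[
w_1=[\xi_1,\xi_1'],\quad w_2=[\xi_2,\xi_2']\quad\text{of }\ \bbP(V\oplus V')
\]
with all four components nonzero and $\xi_1\cdot\xi_2=\xi_1'\cdot\xi_2'=0$. It is an irreducible $G$-variety of dimension 8. Each of the two transpositions acts on one factor of $T\times T$ by exchanging $w_1$ and $w_2$.

\begin{theorem}\label{four}
If $k=5$, then $\calM_h\sim(T/\frakS'\times T/\frakS'')/G$.
\end{theorem}

\begin{proof}
Scale the four marked members so that
\[
(q_1,q_1')+(q_2,q_2')=(q_3,q_3')+(q_4,q_4')=(q_0,q_0').
\]
By Proposition \ref{nets}, the point $[q_0,q_0']$ lies on neither $C$ nor $C'$. So we may assume that $q_0=\sum x_i^2$ and $q_0'=\sum y_i^2$. The maps $-1_U$ and $-1_{U'}$ act trivially on marked nets. Hence the remaining group is $G$, with $V=\bigwedge^2U$ and $V'=\bigwedge^2U'$.

Write $q_i=u_iv_i$ and $q_i'=u_i'v_i'$ according to the matching, and put
\[
w_i=[u_i\wedge v_i,\ u_i'\wedge v_i']\in\bbP(V\oplus V').
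\]
This point does not depend on the choices made. The line $p_1p_2$ meets $C$ and $C'$ transversally, with different third points. So in suitable orthonormal coordinates
\[
q_1=x_2^2+sx_3^2,\quad q_2=x_1^2+(1-s)x_3^2,\quad
q_1'=y_2^2+s'y_3^2,\quad q_2'=y_1^2+(1-s')y_3^2,
\]
where $s\ne s'$. Then
\begin{align*}
w_1&=[\sqrt{s}\,x_2\wedge x_3,\ \sqrt{s'}\,y_2\wedge y_3],\\
w_2&=[\sqrt{1-s}\,x_1\wedge x_3,\ \sqrt{1-s'}\,y_1\wedge y_3],
\end{align*}
and the relative signs of the square roots record the matchings. Thus $(w_1,w_2)\in T$.

This pair determines the coordinate axes and the ratios $s/s'$ and $(1-s)/(1-s')$. Since $s\ne s'$, it determines $s$ and $s'$, and hence the first two marked members with their matchings. The same holds for $(w_3,w_4)$. We have $\dim(T\times T)=16=10+\dim G$, so we can apply \eqref{principle}.
\end{proof}

\section{Proof of the rationality}\label{sec6}

In this section we prove Theorem \ref{main}. By Theorem \ref{five}, the case $k=4$ is a consequence of the following.

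\begin{theorem}\label{rat4}
Let $H\subset\Aut(Q)$ be a finite group, and let $m_1,\ldots,m_r$ be positive integers with sum $5$. Then $(\prod\Sym^{m_a}Q)/H$ is rational.
\end{theorem}

\begin{proof}
One of the $m_a$ is odd; call it $m$. Over $K=\bbC(\Sym^mQ/H)$, the surface $Q_K$ has a point of odd degree. So it is rational by Lemma \ref{twist}. By Mattuck's theorem, the generic fibre of the projection to $\Sym^mQ/H$ is rational. It remains to show that $\Sym^mQ/H$ is rational for $m=1,3,5$. For $m=1$ this is Castelnuovo's theorem.

Let $m=3$. Three general points span a plane. The generic fibre of the resulting map $\Sym^3Q/H\dashrightarrow|\calO(1,1)|/H$ is $\Sym^3C$, where $C$ is the generic plane section. This is a Severi--Brauer threefold with the class of $C$. By Lemma \ref{SB}, we have $\Sym^3Q/H\sim I/H\times\bbP^2$, where $I$ is the variety of pointed plane sections of $Q$. The generic fibre of $I/H\to Q/H$ is a Severi--Brauer surface with a rational point, given by the tangent plane. Therefore $\Sym^3Q/H\sim Q/H\times\bbP^4$.

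Let $m=5$. Five general points lie on a unique curve of bidegree $(2,1)$ and on a unique curve of bidegree $(1,2)$. They form the intersection of these two curves. So there is an equivariant birational map
\[
\Sym^5Q\dashrightarrow|\calO(2,1)|\times|\calO(1,2)| .
\]
Each of the curves is the graph of a map of degree 2 from one factor of $Q$ to the other. Such a map is given by a pencil of binary quadratic forms, that is, a point of $\bbP(V)$ or $\bbP(V')$, and an isomorphism from this pencil to the other factor. Remembering only the two pencils, we get an equivariant map $\Sym^5Q\dashrightarrow P$.

Put $K=\bbC(P/H)$ and write $Q_K=R_{L/K}C$. The pencil is the projectivization of a vector space over $L$. So its isomorphisms to $C$ form an open subset of a Severi--Brauer threefold over $L$ with the class of $C$. By Lemma \ref{SB}, the generic fibre of $\Sym^5Q/H\dashrightarrow P/H$ is birational to $R_{L/K}(C\times\bbP^2)\sim Q_K\times\bbP^4$. Using Lemma \ref{twist}, we obtain
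\[
\Sym^5Q/H\sim(P\times Q)/H\times\bbP^4\sim Q/H\times\bbP^8 .\qedhere
\]
\end{proof}

\begin{theorem}\label{rat5}
The variety $(T/\frakS'\times T/\frakS'')/G$ is rational.
\end{theorem}

\begin{proof}
Send a general point of $T$ to the point $([\xi_3],[\xi_3'])\in P$, where $\xi_3$ is orthogonal to $\xi_1,\xi_2$ and $\xi_3'$ is orthogonal to $\xi_1',\xi_2'$. Let $\calF$ be the $G$-linearized bundle of rank 4 on $P$ with fibre $\xi_3^\perp\oplus\xi_3'^\perp$. We can choose first $w_1\in\bbP(\calF)$, and then $w_2$ in the projectivization of a bundle of rank 2. A general plane in a fibre of $\calF$ contains a unique unordered pair of lines which are orthogonal for both quadratic forms. So the quotient of $T$ by the exchange of $w_1$ and $w_2$ is birational to the Grassmann bundle of planes in $\calF$.

Thus each of $T_1=T/\frakS'$ and $T_2=T/\frakS''$ is birationally a tower of Grassmann bundles of linearized vector bundles over $P$, of relative dimension 4.

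A general point of $T_1$ has a finite stabilizer in $G$, and $G$ acts faithfully on $P$. Hence $G$ acts generically freely on $T_1\times P$. It also acts generically freely on $P^3$. The no-name lemma and Lemma \ref{twist} give
\[
(T_1\times T_2)/G\sim(T_1\times P)/G\times\bbP^4\sim(T_1\times P\times P)/G\sim P^3/G\times\bbP^4 .
\]
Finally, $P^3/G\sim\Sym^2\bigl(\bbP(V)^3/\SO(3)\bigr)$. Taking Gram matrices, we identify $\bbP(V)^3/\SO(3)$ with the quotient of the space of symmetric $3\times3$ matrices by the diagonal torus. This quotient is rational, and so is its symmetric square.
\end{proof}

\begin{theorem}\label{rat678}
If $k=6,7,8$, then $\calM_h$ is rational.
\end{theorem}

\begin{proof}
Here $j\le3$, so the marked members and their matchings can be chosen freely. The marked nets form an irreducible variety, and by Proposition \ref{nets} ours is a general member of it.

\smallskip
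\noindent\textbf{Case $k=6$.}
Take the singular points of the marked conics as coordinate points. For $\{i,l,n\}=\{1,2,3\}$ we have
\[
q_i=m_{ln}x_l^2+2r_ix_lx_n+m_{nl}x_n^2,
\]
and similarly for $q_i'$. Scale the coordinates $y_i$ so that, for each $i$, the coefficient of $x_l\wedge x_n$ in $u_i\wedge v_i$ equals the coefficient of $y_l\wedge y_n$ in $u_i'\wedge v_i'$. This fixes the $y_i$ up to a common sign. The matchings are then determined by the coefficients, and
\[
r_i^2-m_{ln}m_{nl}=r_i'^2-m_{ln}'m_{nl}' .
\]
Scale $(q_i,q_i')$ so that $r_i+r_i'=1$. Then $r_i$ and $r_i'$ are determined by $m$ and $m'$.

Let $A$ be the space of $3\times3$ matrices with zero diagonal. The 2-dimensional diagonal torus $\bbT$ and the group $\frakS$ act on it by conjugation. By \eqref{principle}, $\calM_h$ is birational to the quotient of $A\oplus A$ by $\bbT\rtimes\frakS$ and the exchange of the summands. The group $\bbT\rtimes\frakS$ acts generically freely on $A$. In the coordinates $m+m'$ and $m-m'$, the no-name lemma gives
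\[
\calM_h\sim A/(\bbT\rtimes\frakS)\times\bbC^6/\{\pm1\}.
\]
The second factor is rational.

The invariants of $\bbT$ on $A$ are generated by $\kappa_i=m_{ln}m_{nl}$, $\mu=m_{12}m_{23}m_{31}$ and $\bar\mu=m_{21}m_{32}m_{13}$, with the relation $\mu\bar\mu=\kappa_1\kappa_2\kappa_3$. Projection from the origin identifies this affine cubic birationally and $\frakS$-equivariantly with $\bbP^4$. The further projection to $(\kappa_1:\kappa_2:\kappa_3)$ is a linearized vector bundle over a plane on which $\frakS$ acts faithfully. So the first factor is rational as well.

\smallskip
\noindent\textbf{Case $k=7$.}
Order the factors of $q_1$ and $q_2$. There are coordinates, unique up to a common scalar, in which the first net of conics has the basis
\begin{gather*}
q_1=(x_1-x_3)(x_1+x_3),\qquad q_2=(x_2-x_3)(x_2+x_3),\\
q_3=x_3^2+\alpha x_1x_3+\beta x_2x_3+\gamma x_1x_2 .
\end{gather*}
The same holds for the second net, with parameters $\alpha',\beta',\gamma'$. Reordering the factors of $q_i$ changes the signs of $x_i$ and $y_i$. The transposition in $\frakS_2$ exchanges the indices 1 and 2.

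Normalize the isomorphism $g$ between the two nets by $g(q_3)\equiv q_3'$ modulo $q_1',q_2'$. Its matrix lies in $1+\fraka$. Here $\fraka$ is the 4-dimensional algebra of matrices which preserve each of the first two coordinate lines and have image in their span. Exchanging the nets replaces $g$ by $g^{-1}$. So it changes the sign of the Cayley transform
\[
\theta=(g-1)(g+1)^{-1}\in\fraka .
\]
Therefore $\calM_h\sim\bbC^{10}/H$, where $H=((\bbZ/2\bbZ)^2\rtimes\frakS)\times\bbZ/2\bbZ$ acts linearly on $(\alpha,\beta,\gamma,\alpha',\beta',\gamma',\theta)$. The linear forms
\begin{equation}\label{refl}
\alpha+\alpha',\qquad\beta+\beta',\qquad\tr\theta
\end{equation}
define a quotient representation on which $H$ acts faithfully as a reflection group. Its ring of invariants is a polynomial ring, and the no-name lemma shows that $\calM_h$ is rational.

\smallskip
\noindent\textbf{Case $k=8$.}
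Order the factors of $q_1$. The conics of the net through the singular point of $q_1$ form a pencil $\langle q_1,q_2\rangle$. There are coordinates, unique up to a common scalar, in which the net has the basis
\[
q_1=x_1x_2,\quad q_2=x_3(x_1+x_2),\quad q_3=x_3^2+x_3(x_1-x_2)+\alpha x_1^2+\beta x_2^2 .
\]
Reordering the factors is the substitution $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$. It exchanges $\alpha$ and $\beta$ and changes the sign of $q_2$.

Normalize $g$ by $g(q_1)=q_1'$. Then $g\in1+\fraka$, where $\fraka$ is now the 6-dimensional algebra of matrices with zero first column. As above, $\calM_h$ is birational to the quotient of the space of $(\alpha,\beta,\alpha',\beta',\theta)$ by a linear action of $(\bbZ/2\bbZ)^2$. This group acts faithfully by reflections on the forms \eqref{refl}, so the quotient is rational.
\end{proof}

Theorems \ref{five}, \ref{four}, \ref{rat4}, \ref{rat5} and \ref{rat678} together prove Theorem \ref{main}.

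\begin{remark}
The root lattices $R(h)$ with a component of type $D$ which are not covered are $D_9$ and the lattices $D_5\oplus R'$ with $R'=A_2,\ A_2\oplus A_1,\ A_3,\ A_4$. In the last four cases the polarization does not divide the marked members into two pairs, which the proof of Theorem \ref{four} requires. For $D_9$, Casnati's theorem \cite{Cas} gives the rationality of the double cover of $\calM_{h_0}$ on which the two nets of conics are ordered.
\end{remark}

\end{document}
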